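\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\pw}{\mathbf{pw}}
\newcommand{\thk}{\mathbf{th}}
\newcommand{\ex}{\mathbf{ex}}
\newcommand{\mc}{\mathcal}
\newcommand{\collapse}{\mathsf{NP}\subseteq\mathsf{coNP/poly}}
\renewenvironment{proof}{\par\noindent{\bf Proof:}\ }{\hfill$\Box$\medskip}
\newenvironment{runningExample}{\par\medskip\noindent\emph{Running example:}\ }{\hfill$\diamond$\medskip}

\title{A kernelization dichotomy for pathwidth\\ via dynamic programming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A kernelization dichotomy for pathwidth}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Treewidth} has a polynomial kernel when parameterized by the size of a feedback vertex set. Bodlaender, Jansen, and Kratsch [SWAT 2012] asked whether the same holds for \textsc{Pathwidth}, for which they found polynomial kernels when the deleted set leaves stars or components of bounded size.

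We answer this question in the negative, and we determine exactly how far their positive results extend. Let $\mc C$ be a minor-closed class of graphs. Unless $\collapse$, \textsc{Pathwidth} parameterized by the size of a modulator to $\mc C$ has a polynomial kernel if and only if $\mc C$ has bounded pathwidth. The kernel is explicit and outputs a minor of the input graph. It is obtained by protrusion replacement with dynamic programming tables whose values are bounded independently of the target width.

\medskip
\textbf{Keywords:} parameterized complexity, polynomial kernels, pathwidth, protrusion replacement, feedback vertex set.
\end{abstract}

\section{Introduction}\label{sec:intro}

\textbf{Motivation.} Computing a good decomposition is the first step of many graph algorithms, and one would like to shrink the input before attempting it. When the parameter is the width itself, neither \textsc{Treewidth} nor \textsc{Pathwidth} has a polynomial kernel, unless $\collapse$~\cite{BDFH09,Dru15}. Guarantees must therefore be expressed in a larger parameter. The usual choice is the size $\ell$ of a \emph{modulator}, a vertex set whose removal leaves a graph in some simple class.

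Bodlaender, Jansen, and Kratsch~\cite{BJK13} gave a kernel with $O(\ell^4)$ vertices for \textsc{Treewidth} with a modulator to forests, that is, a feedback vertex set. For \textsc{Pathwidth}, the same authors~\cite{BJK12} obtained polynomial kernels for modulators to edgeless graphs, to star forests, and to graphs with components of bounded size. They ruled one out for modulators to a single clique. They left the feedback vertex set open, and named long paths outside the modulator as the main obstacle. To our knowledge, the question has remained open even for modulators to disjoint unions of paths.

\medskip
\noindent\textbf{Results and techniques.} We settle the question for every minor-closed class. Theorem~\ref{thm:kernel} gives, for each fixed $\eta$, a polynomial kernel for modulators to graphs of pathwidth at most $\eta$. Theorem~\ref{thm:lower} shows that there is none for modulators to forests, unless $\collapse$. Together they yield the dichotomy of Corollary~\ref{cor:dichotomy}. Thus long paths can be reduced, and the real obstacle is branching.

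The kernel follows the method of Garnero, Paul, Sau, and Thilikos~\cite{GPST15}, who made the protrusion replacement of Bodlaender \emph{et al}.~\cite{BFL16} explicit. One describes a piece of the graph by a dynamic programming table and checks that its values are \emph{confined} to a bounded range. Tables then repeat along any long decomposition, and the part between repetitions can be cut out. The theorem of~\cite{GPST15} does not apply here as it stands. It concerns problems whose solutions are vertex sets, and it needs pieces with a bounded boundary, while ours may be adjacent to the whole modulator.

We use pieces whose two ends are joined by a full set of disjoint paths. The table of such a piece is one confined integer, its \emph{excess}. A long sequence of pieces with equal excess can be replaced by any other sequence with that excess. The replacement also leaves some bag with as many free places as the excess. We use these places to lay out a \emph{different} piece earlier than before. This allows us to delete edges to the modulator until true protrusions appear.

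For the lower bound, we build a tree that cannot be laid out within the available space unless one of its many marked edges is postponed. The choice of this edge selects one instance in a cross-composition.

Several ingredients have earlier sources. Deleting irrelevant edges in order to create protrusions is the strategy of Fomin \emph{et al}.~\cite{FLMS12}. Arguing with many pieces that share neighbors in the modulator appears in~\cite{BJK12,GJLS17}. Pumping along linked decompositions is due to Lagergren~\cite{Lag98}, and dragging a separator along disjoint paths is used in~\cite{BD02}. Lemma~\ref{lem:advance} is a relative of Tamaki's commitment lemma~\cite{Tam11}. Replacement of ordinary protrusions for \textsc{Pathwidth} was studied by Gajarsk\'y \emph{et al}.~\cite{Gaj14}. The lower bound uses the three-branch argument for trees~\cite{EST94} and, as in~\cite{ACP87}, a graph made of two cliques. Recent work of Ghazy \emph{et al}.~\cite{GGHS26} concerns kernels for a different problem, vertex deletion to \emph{constant} pathwidth.

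\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:replacer} introduces the tables and the replacement operations, and Section~\ref{sec:kernel} turns them into a kernel. Section~\ref{sec:lower}, which depends only on Section~\ref{sec:prelim} until its final corollary, proves the lower bound. Section~\ref{sec:further} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

\textbf{Graphs and minors.} Graphs are finite and simple, and $\pw(G)$ is the pathwidth of $G$. A minor-closed class either has bounded pathwidth or contains all forests~\cite{RS83}. For fixed $c$, one can decide in polynomial time whether $\pw(G)\le c$ and, if so, find a path decomposition of that width~\cite{Bod96,BK96}.

\medskip
\noindent\textbf{Parameterized problems and kernels.} For a graph class $\mc C$, we study the following problem.

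\begin{center}
\fbox{\begin{tabular}{r p{8.3cm}}
\multicolumn{2}{l}{\textsc{Pathwidth}/$\mc C$}\\[1mm]
\textbf{Instance:} & A graph $G$, a set $X\subseteq V(G)$ with $G-X\in\mc C$, and an integer $k$.\\
\textbf{Parameter:} & The size of $X$.\\
\textbf{Question:} & Is $\pw(G)\le k$?
\end{tabular}}
\end{center}

A \emph{polynomial kernel} is a polynomial-time algorithm that maps each instance to an equivalent one whose size is polynomial in the parameter. A \emph{polynomial compression} may instead output an instance of any fixed language. We use the following form of cross-composition.

\begin{proposition}[Bodlaender \emph{et al}.~\cite{BJK14}]\label{prop:cross}
Let $\Pi$ be a parameterized problem. Suppose that a polynomial-time algorithm maps any $t$ instances of \textsc{3-Sat}, each of size at most $s$, to an instance of $\Pi$ with parameter $(s+\log t)^{O(1)}$ that is positive if and only if some input formula is satisfiable. Then $\Pi$ has no polynomial compression, unless $\collapse$.
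\end{proposition}

\noindent\textbf{Pathwidth and layouts.} A \emph{layout} $I$ of $G$ gives each vertex $v$ a closed real interval $I(v)=[v^-,v^+]$, so that the intervals of adjacent vertices intersect. We think of the real line as time. At time $t$, a vertex $v$ is \emph{born} if $v^-\le t$, \emph{dead} if $v^+<t$, and \emph{alive} if it is born and not dead. The \emph{load} at $t$ is the number of vertices alive at $t$, and the \emph{peak} of $I$ is its largest load. The least peak of a layout is the \emph{thickness} $\thk(G)$. Layouts are just path decompositions in another form, and $\thk(G)=\pw(G)+1$.

The \emph{span} of a connected subgraph is the union of the intervals of its vertices, which is again an interval. A \emph{window} is a closed interval of time. We use five elementary facts.

\begin{itemize}
\item[(L1)] Contracting a connected subgraph, and giving its span to the new vertex, increases no load.
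\item[(L2)] If all intervals meet a window, then \emph{clipping} them to that window gives a layout.
\item[(L3)] If the peak is at most $w$, then among $(j-1)w+1$ disjoint connected subgraphs there are $j$ with pairwise disjoint spans. Indeed, each time lies in at most $w$ spans, and interval graphs are perfect.
\item[(L4)] We may \emph{open a gap} at time $t$, by stretching the point $t$ to $[t,t+1]$ and shifting later times. Throughout the gap, each vertex has the status that it had at $t$.
\item[(L5)] A path \emph{crosses} a window if its span contains that window. If at most $\kappa$ disjoint paths cross a window, then all crossing paths can be met by at most $\kappa$ vertices, each alive at some time in the window. This is Menger's theorem in the subgraph induced by the vertices whose intervals meet the window.
\end{itemize}

\section{An explicit replacer for strips}\label{sec:replacer}

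We define the tables in Subsection~\ref{sec:encoder} and prove two operations on layouts in Subsection~\ref{sec:operations}. In Subsection~\ref{sec:finding} we find the structures to which these operations apply.

\subsection{Description of the encoder}\label{sec:encoder}

\begin{definition}[Segment]
Let $\theta\ge0$. A \emph{$\theta$-segment} is a graph $C$ with two disjoint sets $L,R$ of $\theta$ vertices, its \emph{ends}, and $\theta$ disjoint paths from $L$ to $R$, its \emph{rails}. Its \emph{interior} is $V(C)\setminus(L\cup R)$.

We say that $C$ is \emph{attached} to a graph $G$ through $Z\subseteq V(G)$ if $C$ is a subgraph of $G-Z$ and every edge of $G-Z$ incident with the interior of $C$ belongs to $C$. The vertices of $Z$ are called \emph{letters}, and the \emph{letters of $C$} are those with a neighbor in $C$.
\end{definition}

In particular, a component of $G-Z$ is a $0$-segment attached through $Z$.

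\begin{definition}[Sweep and excess]
A \emph{sweep} of a $\theta$-segment $C$ is a layout of $C$ inside $[0,1]$ in which exactly $L$ is alive at time $0$ and exactly $R$ at time $1$. The \emph{excess} $\ex(C)$ is the least peak of a sweep, minus $\theta$.
\end{definition}

Exchanging $L$ and $R$ does not change the excess. A layout inside a window, with $L$ alive at its start and $R$ at its end, gives a sweep with the same peak after prolonging these intervals and rescaling. For $\theta=0$ we have $\ex(C)=\thk(C)$.

\begin{definition}[Strip]
Let $\theta\ge1$. A \emph{strip} is a sequence $C_1,\dots,C_m$ of connected $\theta$-segments, where $C_i$ has ends $\Sigma_{i-1}$ and $\Sigma_i$, such that $V(C_i)\cap V(C_{i+1})=\Sigma_i$ and non-consecutive segments are disjoint. The sets $\Sigma_i$ are its \emph{cuts}. It is \emph{homogeneous} if all its segments have the same excess.
\end{definition}

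We identify a strip with the union of its segments, a connected $\theta$-segment with ends $\Sigma_0$ and $\Sigma_m$. A \emph{substrip} consists of consecutive segments. If a strip is attached through $Z$, then so is each substrip.

\begin{runningExample}
A path is a strip with $\theta=1$ whose segments are its edges. All its substrips have excess $1$, whatever their length and their neighbors in $Z$. A cycle with two of its vertices as ends is a $1$-segment of excess $2$.
\end{runningExample}

The next lemma says that our tables compose, are confined, and are computable.

\begin{lemma}\label{lem:table}
The excess of a strip is the maximum excess of its segments. If $C$ is a $\theta$-segment with $\theta\le b$ and $\thk(C)\le b$, then $0\le\ex(C)\le 2b$, and for fixed $b$ the excess can be computed in polynomial time.
\end{lemma}
\begin{proof}
Concatenating sweeps of the segments gives a sweep of the strip. Conversely, take a sweep of the strip. Contract the parts of the rails before $C_i$ into $\Sigma_{i-1}$ and those after $C_i$ into $\Sigma_i$, and delete the other vertices outside $C_i$. By (L1), this gives a sweep of $C_i$ with no larger peak.

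Keeping $L\cup R$ alive throughout an optimal layout of $C$ shows that $\ex(C)\le b+\theta\le2b$.

To test for a sweep of peak at most $c$, where $c\ge\max\{\theta,1\}$, use new vertices to extend $L$ and $R$ to disjoint cliques $K_L$ and $K_R$ of size $c$. Add a vertex $y$ adjacent to everything so far. Then add $y_L$ adjacent to $K_L$, and $y_R$ adjacent to $K_R$. A sweep of peak at most $c$ extends to a layout of this graph with peak $c+1$.

Conversely, take a layout of peak $c+1$. The cliques $K_L\cup\{y\}$ and $K_R\cup\{y\}$ are alive at times $t_L$ and $t_R$, say with $t_L<t_R$. The clique $K_L\cup\{y_L\}$ is alive at a time outside $I(y)$. This time precedes $t_L$, as otherwise $K_L$ would be alive at $t_R$. Hence only $K_L\cup\{y\}$ is alive on $[y^-,t_L]$, and likewise only $K_R\cup\{y\}$ on $[t_R,y^+]$. So all intervals of $C$ meet $[t_L,t_R]$, and clipping gives a sweep of peak at most $c$. It suffices to run this test for $c\le3b$.
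\end{proof}

\subsection{Replacing and advancing segments}\label{sec:operations}

The first operation is a protrusion replacement that also creates free space.

\begin{lemma}\label{lem:replace}
Let $I$ be a layout of $G$ with peak at most $w$. Let $P$ be attached to $G$ through $Z$ and have excess $\rho$. Assume that $P$ is a connected $0$-segment, or a homogeneous strip with at least $8w+1$ segments.

Let $G^*$ arise from $G$ by replacing the interior of $P$ with that of a segment $P^*$ with the same ends, attached through $Z$. Assume that $\ex(P^*)\le\rho$ and that every letter adjacent to the interior of $P^*$ is alive throughout the span of $P$.

Then $G^*$ has a layout of peak at most $w$, obtained by opening a gap at a time in the span of $P$ and changing no interval outside $P$. Its load at the start of the gap is at most $w-\rho$.
\end{lemma}
\begin{proof}
If $P$ is a $0$-segment, let $t$ be a time when at least $\rho$ of its vertices are alive.

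Otherwise, the odd-numbered segments of $P$ are disjoint, and by (L3) five of them have pairwise disjoint spans. By the Erd\H{o}s--Szekeres theorem, three of these, $C_i,C_j,C_k$ with $i<j<k$, have their spans in monotone order. After possibly reversing the strip, we may assume that this order is increasing. Let $Q$ be the substrip with ends $\Sigma_i$ and $\Sigma_{k-1}$. Throughout the span of $C_j$, the cut $\Sigma_i$ is dead and $\Sigma_{k-1}$ is unborn.

Inside $Q$, contract the parts of the rails before and after $C_j$ into the ends of $C_j$, and delete the other vertices outside $C_j$. Clip the result to the span of $C_j$. Then $\Sigma_{j-1}$ is alive at the start and $\Sigma_j$ at the end, so the peak is at least $\theta+\rho$. Hence at some time $t$ in the span of $C_j$, at least $\theta+\rho$ vertices of $Q$ are alive in $I$. They all lie in the interior of $Q$. For a rail $\pi$ of $P$, let $\pi_L$ be its part from the first cut of $P$ to $\Sigma_i$, and let $\pi_R$ be its part from $\Sigma_{k-1}$ to the last cut.

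In both cases, open a gap at $t$ and place in it an optimal sweep $J$ of $P^*$. Give each interior vertex of $P^*$ its interval in $J$. If a rail $\pi$ of $P$ starts at $u$ and ends at $u'$, give $u$ the convex hull of $J(u)$ and the span of $\pi_L$. Give $u'$ the convex hull of $J(u')$ and the span of $\pi_R$. The intervals of $u$ and $u'$ contain their old ones, and the letters adjacent to the interior of $P^*$ are alive in the gap. So this is a layout of $G^*$.

Consider a time $s$ before the gap. If $u'$ is now alive at $s$, then $s$ lies in the span of $\pi_R$. If $u$ is now alive at $s$, then either $s$ lies in the span of $\pi_L$, or it lies between that span and the gap. In the latter case a vertex of $\pi$ in the interior of $Q$ was alive at $s$. Thus the load at $s$ has not increased. Times after the gap are symmetric.

Within the gap, a vertex of $P^*$ is alive only if it is alive in $J$, or it is an end whose path $\pi_L$ or $\pi_R$ had a vertex alive at $t$. The $\theta+\rho$ vertices found above lie on none of these paths. So the new load is at most $w-(\theta+\rho)$ plus the load of $J$. The latter is at most $\theta+\rho$, and equals $\theta$ at the start of the gap.
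\end{proof}

The second operation spends the free space on another segment.

\begin{lemma}\label{lem:advance}
Let $C$ be a $\theta$-segment with ends $L,R$ and $\ex(C)\le\rho$, attached to $G$ through $Z$. Let $I$ be a layout of $G$ with peak at most $w$. Suppose that at time $t$ the load is at most $w-\rho$, all of $L$ is dead, and all letters of $C$ are born.

Then, after opening a gap at $t$, the intervals of $C$ can be changed so that the peak remains at most $w$ and every vertex of $C$ that was unborn at $t$ is alive at some time in the gap.
\end{lemma}
\begin{proof}
Place an optimal sweep $J$ of $C$ in the gap, and prolong the intervals of $R$ in $J$ to $+\infty$. For $u\in V(C)$, let $I'(u)$ have the smaller of the two left endpoints of $I(u)$ and $J(u)$, and the smaller of the two right endpoints. Define $I''(u)$ in the same way with the larger endpoints. An edge $uv$ imposes the conditions $u^-\le v^+$ and $v^-\le u^+$, which are preserved by minima and maxima. Hence $I'$ and $I''$ are layouts of $C$.

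The indicator of $s\in[u^-,u^+]$ is the indicator of $u^-\le s$ minus that of $u^+<s$. Counting only vertices of $C$, we therefore have at all times
\[
\mathrm{load}_{I'}+\mathrm{load}_{I''}=\mathrm{load}_{I}+\mathrm{load}_{J}.
\]
In $I''$, the set $L$ is born at $t$ and $R$ never dies. So from time $t$ on, every rail has a vertex alive in $I''$, and $\mathrm{load}_{I''}\ge\theta$. The load of $J$ is $0$ before the gap, at most $\theta+\rho$ in it, and $\theta$ after it. Thus using $I'$ on $C$ increases the load by at most $\rho$ in the gap, and not at all elsewhere.

It remains to check the edges not in $C$. The intervals of $L$ are unchanged and those of $R$ can only grow. Let $u\in V(C)$ be adjacent to a letter $q$. The left endpoint of $u$ has not increased, and its right endpoint is unchanged or at least $t\ge q^-$. So $I'(u)$ meets $I(q)$. Finally, a vertex that was unborn at $t$ gets its left endpoint from $J$, inside the gap.
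\end{proof}

\subsection{Finding homogeneous strips}\label{sec:finding}

We use the following pigeonhole argument three times.

\begin{lemma}\label{lem:pigeon}
Let $m\ge2$. Let $\varphi$ map the intervals of $\{1,\dots,m^{c+1}\}$ to $\{0,\dots,c\}$, and be monotone under inclusion. Then some interval $K$ splits into $m$ consecutive intervals, each with value $\varphi(K)$.
\end{lemma}
\begin{proof}
Split the whole range into $m$ equal parts. If some part has a different value, repeat inside it. The value always moves in the same direction, so this happens at most $c$ times.
\end{proof}

For $b\ge1$ and $m\ge2$, put $n_3=m^{2b+1}$, $n_2=(b+1)n_3$, $n_1=n_2^{\,b+1}$, and
\begin{equation}\label{eq:N}
N_b(m)\ =\ b\,(4n_1+3)^{2b+1}\ =\ m^{O(b^3)}.
\end{equation}

\begin{lemma}\label{lem:find}
Fix $b\ge 1$. Given $m\ge2$, a graph $F$ with $\thk(F)\le b$, and $U\subseteq V(F)$ with $|U|\ge N_b(m)$, we can find in polynomial time a set $B$ of at most $b$ vertices and one of the following:
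\begin{itemize}
\item[(i)] $m$ components of $F-B$ with the same thickness, each meeting $U$;
\item[(ii)] a homogeneous strip of $m$ segments, attached to $F$ through $B$, in which the interior of every segment meets $U$.
\end{itemize}
\end{lemma}
\begin{proof}
We first obtain the rails, then connectivity, and finally homogeneity.

\smallskip\noindent\emph{Rails.} Take a layout of $F$ with peak at most $b$. By (L3), there are $(4n_1+3)^{2b+1}$ consecutive windows, each with the interval of a vertex of $U$ strictly inside it. For a window, let $\kappa$ be the maximum number of disjoint crossing paths, and let $\nu$ be the number of vertices alive throughout. Both are at most $b$, and neither increases when the window grows. Lemma~\ref{lem:pigeon}, applied to $\kappa+\nu$, gives a window split into parts $[s_{k-1},s_k]$, for $1\le k\le4n_1+3$, all with the same $\kappa$ and $\nu$ as the whole.

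Let $B$ be the set of vertices alive throughout the whole window, and let $\theta=\kappa-\nu$. Any vertex alive throughout one part lies in $B$. By (L5), the paths crossing part $k$ are all met by a set $B\cup\Sigma^k$, where $\Sigma^k$ consists of $\theta$ vertices outside $B$ whose intervals meet that part. Take $\kappa$ disjoint paths crossing the whole window. Exactly $\theta$ of them avoid $B$, and each of these contains exactly one vertex of every $\Sigma^k$. Trim them so that they start at a vertex alive at $s_0$ and end at a vertex alive at $s_{4n_1+3}$.

Consider $k=2,6,\dots,4n_1+2$. The set $\Sigma^k$ is unborn at $s_{k-2}$ and dead at $s_{k+1}$. Let $A_k$ be the union of the components of $F-B-\Sigma^k$ that contain a vertex born by $s_{k-1}$. All of $A_k$ is dead at $s_k$, as otherwise it would contain a path crossing part $k$. Hence $A_k\cup\Sigma^k\subseteq A_{k+4}$. Each of our $\theta$ paths lies in $A_k$ before meeting $\Sigma^k$, and outside $A_k$ afterwards. So $(A_{k+4}\cup\Sigma^{k+4})\setminus A_k$ induces a $\theta$-segment with ends $\Sigma^k$ and $\Sigma^{k+4}$. Its interior contains a vertex of $U$ from part $k+2$.

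These $n_1$ segments form a strip attached through $B$, except that they may be disconnected and $\theta$ may be $0$.

\smallskip\noindent\emph{Connectivity.} The components of a union of consecutive segments partition the rails into at most $b$ classes. This partition coarsens when the union grows. Apply Lemma~\ref{lem:pigeon} to the number of classes. After merging segments, we have $n_2$ consecutive segments that all induce the same partition.

In each of them, choose an interior vertex of $U$. Its component in the segment contains either no rail or exactly the rails of one class. One of these at most $b+1$ possibilities occurs at least $n_3$ times. A component with no rail avoids both ends, so it is a component of $F-B$. Among $n_3\ge bm$ such components, $m$ have the same thickness, and we have outcome (i).

Otherwise, restrict every segment to the component of the frequent class. The result is a strip attached through $B$. Merging consecutive segments gives $n_3$ segments whose interiors all meet $U$.

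\smallskip\noindent\emph{Homogeneity.} By Lemma~\ref{lem:table}, the excess of substrips is monotone and lies in $\{0,\dots,2b\}$. Lemma~\ref{lem:pigeon} now gives outcome (ii). All steps take polynomial time, by Lemma~\ref{lem:table} and maximum flow computations.
\end{proof}

\section{An explicit kernel for modulators to bounded pathwidth}\label{sec:kernel}

Fix $\eta\ge0$, and let $G$ and $X$ satisfy $\pw(G-X)\le\eta$. We set
\[
b=\eta+1,\qquad p=|X|+b+1,\qquad T=2p^2+p+1.
\]
Note that $\thk(G)\le p$. In this section we always have $|Z|\le p$.

\subsection{Description of the reduction rules}

The first rule bounds degrees. Let $\Delta=N_b\big(pT^2(8p+2)\big)$.

\begin{lemma}\label{lem:edge}
If a vertex $x$ of $G$ has at least $\Delta$ neighbors outside $X$, then we can find in polynomial time an edge $e$ with $\thk(G-e)=\thk(G)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:find} to $G-(X\cup\{x\})$, with $U=N(x)\setminus X$, and let $Z=X\cup\{x\}\cup B$. We select $pT$ disjoint connected segments, called \emph{groups}. In outcome (i), they are $pT$ of the components. In outcome (ii), they are substrips of $T(8p+2)-1$ segments, with one unused segment between consecutive groups. In this case each group contains $T$ disjoint substrips of $8p+1$ segments, called \emph{blocks}. All groups and blocks have the same excess $\rho$.

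A letter is \emph{rare} if it is adjacent to fewer than $T$ groups. At most $p(T-1)$ groups have a rare letter, so some group $P$ has none. Let $v$ be a neighbor of $x$ in $P$, chosen in outcome (ii) in the interior of the first segment of $P$. We take $e=xv$. In $G-e$, all groups other than $P$ and all blocks are still adjacent to $x$.

Let $I$ be a layout of $G-e$ with peak $w=\thk(G-e)\le p$. We modify it, keeping the peak at most $w$, so that the intervals of $x$ and $v$ meet. We may assume that they are disjoint and, by reversing time, that $v^->x^+$.

Call a connected subgraph of $G-Z$ \emph{calm} if its span contains no endpoint of the interval of a letter. A letter adjacent to a calm subgraph is alive throughout its span. The letters have at most $2p$ endpoints, each with load at most $p$. Hence a family of disjoint connected subgraphs has at most $2p^2$ members that are not calm.

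Among the letters of $P$ in $G$, let $q$ be one that is born last. As $q$ is not rare, it is adjacent to at least $T-1$ other groups, and one of these, $W'$, is calm. The span of $W'$ lies in $I(q)\cap I(x)$.

In outcome (i), let $W=W'$. In outcome (ii), at least $p+1$ blocks of $P$ are calm. By (L3), two of them, $W_0$ and $W_1$, have disjoint spans, with $W_0$ the earlier one. Both spans lie in $I(x)$. If the span of $W_1$ comes after $q^-$, let $W=W_1$. Otherwise it comes entirely before $q^-$, and we let $W=W'$.

In all cases, $W$ is calm. Throughout its span, $x$ is alive, $v$ is unborn, and all letters of $P$ are born. In outcome (ii), moreover, $W_0$ is dead. Apply Lemma~\ref{lem:replace} to replace $W$ with itself. This gives a time $t$ with load at most $w-\rho$. Only intervals of $W$ change, so the properties just listed hold at $t$.

In outcome (i), let $C=P$. In outcome (ii), let $C$ be the substrip from the first cut of $P$ to the last cut of $W_0$, and let $L$ be the latter cut. Then $C$ contains $v$ and satisfies the hypotheses of Lemma~\ref{lem:advance} at $t$. That lemma makes $v$ alive in a gap throughout which $x$ is alive. We have obtained a layout of $G$ with peak at most $w$.
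\end{proof}

\begin{runningExample}
Let $P$ be a long path whose vertices are all adjacent to $x$. The rule needs only one free place. Along a calm path $W$, two vertices are alive at some time, and Lemma~\ref{lem:replace} creates a moment when one suffices. This path may be far from $P$, since the letter $q$ need not occur often in $P$. The block $W_0$ ensures that the layout has already entered $P$ by then.
\end{runningExample}

Once degrees are bounded, protrusions appear, and the second rule shortens them. Let $\Delta'=N_b\big((2p\Delta+1)(8p+2)\big)$.

\begin{lemma}\label{lem:shorten}
Suppose that every vertex has fewer than $\Delta$ neighbors outside $X$, and that $G-X$ has at least $\Delta'$ vertices. Then, by deletions and contractions inside $G-X$, we can find in polynomial time a minor $G'$ of $G$ with fewer vertices and the same thickness.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:find} to $G-X$, with $U=V(G)\setminus X$, and let $Z=X\cup B$. At most $2p\Delta$ of the resulting components or segments have a letter. In outcome (i), two of the components are therefore components of $G$ with equal thickness, and we delete one of them.

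In outcome (ii), some substrip $P$ of $8p+2$ segments has no letter. Contract the rails of its second segment. Delete the other interior vertices of that segment, and its remaining edges that belong to no other segment. In the resulting minor $G'$, the strip $P$ has become a homogeneous strip $P'$ of $8p+1$ segments, with the same ends and excess and with no letter. Lemma~\ref{lem:replace}, applied in $G'$ to replace $P'$ with $P$, gives $\thk(G)\le\thk(G')$. The reverse inequality holds for every minor.
\end{proof}

\subsection{Construction of the kernel}

\begin{theorem}\label{thm:kernel}
For every $\eta\ge0$ there is a polynomial-time algorithm that, given $G$ and $X$ with $\pw(G-X)\le\eta$, outputs a minor $G'$ of $G$ containing $X$ such that $\pw(G')=\pw(G)$, the graph $G'-X$ is a minor of $G-X$, and
\[
|V(G')|\ <\ |X|+\Delta'\ =\ (|X|+\eta+2)^{O((\eta+1)^6)}.
\]
In particular, \textsc{Pathwidth}/$\mc C$ has a polynomial kernel for every minor-closed class $\mc C$ of bounded pathwidth.
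\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:edge} whenever possible and Lemma~\ref{lem:shorten} otherwise, until neither applies. Every step preserves $X$ and the pathwidth, decreases $|V(G)|+|E(G)|$, and replaces $G-X$ with a minor of it. At the end, $G-X$ has fewer than $\Delta'$ vertices. Equation~(\ref{eq:N}) gives $\Delta=p^{O(b^3)}$ and $\Delta'=p^{O(b^6)}$. For the kernel, output $(G',X,\min\{k,|V(G')|\})$.
\end{proof}

\section{A lower bound for modulators to forests}\label{sec:lower}

The composition has two parts. A tree selects one of many partial assignments. Two cliques, which form the modulator, choose a full assignment and check it against a fixed formula.

\subsection{Description of the selector}

Let $E_j$ be the complete ternary tree of height $j$, with $E_0$ a single vertex. By induction, it has a layout of peak $j+1$ in which the root is always alive. Let $T_0$ be an edge, called \emph{marked}, rooted at one of its ends. For $h\ge1$, the tree $T_h$ has a new root adjacent to the roots of two copies of $T_{h-1}$ and of one copy of $E_{h+1}$. It has $O(3^h)$ vertices and $2^h$ marked edges. Their ends are the \emph{markers}.

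\begin{lemma}\label{lem:selector}
The tree $T_h$ has the following properties.
\begin{itemize}
\item[(i)] In any layout in which all markers are born by time $\tau$, the load exceeds $h+1$ at some time $t\le\tau$, or exceeds $h+2$ at some time $t>\tau$.
\item[(ii)] For each marked edge $e$, there are a layout and a time $\tau$ such that the load is at most $h+1$ before $\tau$, at most $h$ at $\tau$, and at most $h+2$ after $\tau$. At time $\tau$, the ends of $e$ are unborn and all other markers are dead.
\end{itemize}
\end{lemma}
\begin{proof}
Let $f$ be a non-negative function of time. Suppose that each of three branches at the root of a tree has load greater than $f$ at some time. At the middle one of these three times, the connected subgraph formed by the root and the other two branches has a vertex alive. So the whole tree has load greater than $f+1$ at that time. With constant $f$, this gives $\thk(E_j)\ge j+1$.

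For (i), let $f_h$ equal $h+1$ up to time $\tau$, and $h+2$ afterwards. If $h=0$, both markers are alive when the later one is born. If $h\ge1$, both copies of $T_{h-1}$ exceed $f_{h-1}$ by induction. So does $E_{h+1}$, whose thickness is $h+2$. Hence $T_h$ exceeds $f_{h-1}+1=f_h$.

For (ii), we first note that $T_h$ has a layout of peak at most $h+2$ in which the root dies last. This is clear for $h=0$. For $h\ge1$, lay out $E_{h+1}$ and pass from its root to the root of $T_h$. Keep the latter alive while laying out the two copies of $T_{h-1}$ in turn.

Now (ii) holds for $h=0$ by laying out $e$ after $\tau$. For $h\ge1$, start with the copy of $T_{h-1}$ not containing $e$, using the layout just described. Pass from its root to the root of $T_h$, with load $2\le h+1$. Keep this root alive while laying out the other copy by induction. Finally, pass to the root of $E_{h+1}$ and lay out that tree.
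\end{proof}

\subsection{Construction of the instance}

Consider $N\ge4$ Boolean variables. An \emph{assignment} is a set of literals containing exactly one literal of each variable. Let $S_1,\dots,S_M$ be clauses, each a set of one to four literals. We assume that they include $\{y,\neg y\}$ for every variable $y$. Let $\Psi_1,\dots,\Psi_{2^h}$ be sets of literals. An assignment is \emph{good} if it meets every $S_g$ and contains some $\Psi_i$.

Put $\Lambda_0=N$ and $\gamma_0(\lambda)=0$ for each literal $\lambda$. For $1\le g\le M$, put
\[
\Lambda_g=(g+1)N+|S_g|-1,\qquad
\gamma_g(\lambda)=\begin{cases}g+1&\text{if }\lambda\in S_g,\\ g&\text{otherwise.}\end{cases}
\]
Then $\Lambda_g$ is strictly increasing in $g$, and $\gamma_g(\lambda)$ is non-decreasing. Let
\[
\mu=2N+h+3,\qquad \omega=\mu(\Lambda_M+1),\qquad w=(2N+3)\omega-1.
\]

The graph $G$ consists of two disjoint cliques $\mc A$ and $\mc B$ and the tree $T_h$. The clique $\mc A$ contains:
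\begin{itemize}
\item[$\bullet$] for each literal $\lambda$, a set $A_\lambda$ of $\omega$ vertices and a vertex $r_\lambda$;
\item[$\bullet$] one further vertex $r_*$;
\item[$\bullet$] sets $D_0,\dots,D_M$, with $|D_g|=\mu(\Lambda_{g+1}-\Lambda_g)$ for $g<M$ and $|D_M|=\omega$.
\end{itemize}
The clique $\mc B$ contains:
\begin{itemize}
\item[$\bullet$] for each literal $\lambda$, a set $B_\lambda$ of $\omega+\mu$ vertices, in which we fix subsets $B_\lambda^0\subseteq\dots\subseteq B_\lambda^M$ with $|B_\lambda^g|=\mu\gamma_g(\lambda)$;
\item[$\bullet$] for each variable $y$, a vertex $c_y$;
\item[$\bullet$] a set $Y$ of $\omega$ vertices.
\end{itemize}
Each clique has at most $w$ vertices so far. We pad both to size exactly $w$, with vertices that have no neighbors outside their clique. The other edges join:
\begin{itemize}
\item[$\bullet$] all of $A_\lambda$ to all of $B_\lambda$;
\item[$\bullet$] $r_\lambda$ to $B_\lambda$ and to $c_y$, where $y$ is the variable of $\lambda$;
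\item[$\bullet$] $r_*$ to $Y$ and to every $c_y$;
\item[$\bullet$] all of $D_g$ to $Y$ and to every $B_\lambda^g$;
\item[$\bullet$] every vertex of $T_h$ to $Y\cup D_0\cup\dots\cup D_M$;
\item[$\bullet$] both ends of the $i$-th marked edge to every $r_\lambda$ with $\neg\lambda\in\Psi_i$.
\end{itemize}
We call the vertices $r_\lambda$, $r_*$, and $c_y$ \emph{light}.

Informally, a literal is set to true by passing from $A_\lambda$ to $B_\lambda$ early. The set $D_g$ checks the clause $S_g$. The light vertices release one place, but only when $r_\lambda$ has died for every true literal $\lambda$, and the tree needs that place.

The sizes are chosen so that, for every set $U$ of literals and $0\le g\le M$,
\begin{equation}\label{eq:load}
|Y|+\sum_{j\ge g}|D_j|+\sum_{\lambda\in U}|B_\lambda|+\sum_{\lambda\notin U}\big(|A_\lambda|+|B^g_\lambda|\big)
\ =\ w-\mu+1+\mu\,\sigma_g(U),
\end{equation}
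where $\sigma_g(U)=|U|+\sum_{\lambda\notin U}\gamma_g(\lambda)-\Lambda_g$. Substituting the definitions gives
\begin{equation}\label{eq:sigma}
\begin{aligned}
\sigma_0(U)&=|U|-N,\\
\sigma_g(U)&=(g-1)(N-|U|)+1-|S_g\cap U|\qquad(g\ge1).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:instance}
There is a good assignment if and only if $\thk(G)\le w$.
\end{lemma}
\begin{proof}
Suppose that $U$ is a good assignment containing $\Psi_i$. We describe a layout by its sequence of births and deaths.
\begin{enumerate}
\item Start with $\mc A$ alive, and let its padding die. For each $\lambda\in U$ in turn, let $B_\lambda$ be born and then let $A_\lambda$ die. Then let $Y$ be born. By Equation~(\ref{eq:load}), the load is now $w-\mu+1+(2N+1)=w-h-1$. As $|Y|=\omega$, it has not exceeded this value since the padding died.
\item Follow Lemma~\ref{lem:selector}(ii), for the $i$-th marked edge, up to time $\tau$. The load is then at most $w-1$.
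\item For each $\lambda\in U$ in turn, with variable $y$, let $c_y$ be born and then let $r_\lambda$ die. This is allowed because the two unborn markers are adjacent to no $r_\lambda$ with $\lambda\in U$. Then let $r_*$ die. The load outside the tree is now $w-h-2$, so we can finish the layout of the tree.
\item For $g=0,\dots,M$ in turn, let the unborn vertices of the sets $B^g_\lambda$ be born, and then let $D_g$ die. We have $\sigma_g(U)\le0$, and $2N<\mu$ light vertices are alive. By Equation~(\ref{eq:load}), the load stays at most $w$. It ends at most $w-\omega$.
\item For each $\lambda\notin U$ in turn, let the rest of $B_\lambda$ be born, which adds at most $\omega$ vertices, and then let $A_\lambda$ and $r_\lambda$ die. Finally, let the padding of $\mc B$ be born.
\end{enumerate}
No vertex dies before all its neighbors are born, so this is a layout of peak $w$.

\smallskip
Conversely, take a layout of peak at most $w$. The cliques $\mc A$ and $\mc B$ are alive at times $t_{\mc A}$ and $t_{\mc B}$, say with $t_{\mc A}<t_{\mc B}$, and nothing else is alive at those times. Let $\beta$ be the last birth time in $Y$. Let $t_g$ be the least right endpoint in $D_g\cup\dots\cup D_M$. Then
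\[
t_{\mc A}<\beta\le t_0\le t_1\le\dots\le t_M<t_{\mc B}.
\]
Between $t_{\mc A}$ and $t_{\mc B}$, a vertex of $\mc A$ is alive unless it is dead, and a vertex of $\mc B$ is alive once it is born. At each such time and for each $\lambda$, at least one of $A_\lambda$ and $B_\lambda$ is entirely alive.

Let $U$ be the set of literals $\lambda$ for which all of $B_\lambda$ is born by time $\beta$. If $\lambda\notin U$, then the last vertex of $B_\lambda$ is born after $t_M$. Otherwise, at its birth, $Y$, $D_M$, $A_\lambda$, and $B_\lambda$ would all be alive, together with $\omega$ vertices for every other literal. This would give load at least $(2N+3)\omega>w$. Hence, throughout $[\beta,t_M]$, the set $B_\lambda$ is alive for $\lambda\in U$, and $A_\lambda$ and $r_\lambda$ are alive for $\lambda\notin U$.

The vertex whose right endpoint is $t_g$ is adjacent to every $B_\lambda^g$. So all vertices counted in Equation~(\ref{eq:load}) are alive at $t_g$, and therefore $\sigma_g(U)\le0$. By Equation~(\ref{eq:sigma}), we get first $|U|\le N$, and then that $U$ meets every $S_g$. Since the clauses include all $\{y,\neg y\}$, the set $U$ is an assignment.

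Suppose that $U$ contains no $\Psi_i$. Then every marker is adjacent to some $r_\lambda$ with $\lambda\in U$. Let $\tau$ be the greatest right endpoint among $r_*$ and the vertices $r_\lambda$ with $\lambda\in U$. All markers are born by $\tau$, and $\tau\ge\beta$ because $r_*$ is adjacent to $Y$. Every interval of $T_h$ meets $[\beta,t_0]$, so we may clip the layout of $T_h$ to this window. The markers are still born by $\tau$.

We count the light vertices alive at a time $t\in[\beta,t_0]$. Only $r_*$ and the vertices $r_\lambda$ with $\lambda\in U$ can be dead. Each dead $r_\lambda$ is compensated by the vertex $c_y$ of its variable, which must be born. So at least $2N$ light vertices are alive, and at least $2N+1$ if $r_*$ is alive. If $r_*$ is dead and $t\le\tau$, then all $N$ vertices $c_y$ are alive and at most $N$ light vertices are dead. So again at least $2N+1$ are alive.

By Equation~(\ref{eq:load}) with $g=0$, another $w-\mu+1$ vertices of the cliques are alive throughout $[\beta,t_0]$. The clipped layout of $T_h$ thus has load at most $h+1$ up to time $\tau$, and at most $h+2$ afterwards. This contradicts Lemma~\ref{lem:selector}(i). Hence $U$ is good.
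\end{proof}

\subsection{The dichotomy}

\begin{theorem}\label{thm:lower}
Unless $\collapse$, \textsc{Pathwidth} parameterized by the size of a given feedback vertex set $X$ has no polynomial compression, and hence no polynomial kernel. This holds even if $G-X$ is a tree.
\end{theorem}
\begin{proof}
Take $t$ instances of \textsc{3-Sat} of size at most $s$, where $s\ge4$, and write them over the same $s$ variables. Repeat one of them until there are $2^h$ formulas, where $h=\lceil\log_2t\rceil$. For each of the $O(s^3)$ possible clauses $S$, add a variable $z_S$. Let $S_1,\dots,S_M$ be the clauses $S\cup\{\neg z_S\}$, together with $\{y,\neg y\}$ for all variables $y$, old and new. Let $\Psi_i$ be the set of literals $z_S$ such that $S$ occurs in the $i$-th formula.

A good assignment containing $\Psi_i$ satisfies the $i$-th formula. Conversely, an assignment satisfying that formula becomes good when we set $z_S$ to true exactly for its clauses $S$. Construct $G$ as above, and let $X=\mc A\cup\mc B$ and $k=w-1$. By Lemma~\ref{lem:instance}, $\pw(G)\le k$ if and only if some input formula is satisfiable.

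The graph $G-X=T_h$ is a tree with $O(3^h)=O(t^2)$ vertices, and $|X|=2w$ is polynomial in $s+h$. The construction takes polynomial time, so Proposition~\ref{prop:cross} applies.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
Let $\mc C$ be a minor-closed class of graphs, and assume that $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$. Then \textsc{Pathwidth}/$\mc C$ has a polynomial kernel if and only if $\mc C$ has bounded pathwidth.
\end{corollary}
\begin{proof}
If $\mc C$ has bounded pathwidth, apply Theorem~\ref{thm:kernel}. Otherwise $\mc C$ contains all forests, and Theorem~\ref{thm:lower} applies.
\end{proof}

\section{Further research}\label{sec:further}

The exponent in Theorem~\ref{thm:kernel} is explicit but large, and we have not tried to optimize it. Three questions seem natural.

\begin{itemize}
\item[$\bullet$] Is there a kernel of size $f(\eta)\cdot|X|^{O(1)}$? When $\eta$ is fixed, the selector of Section~\ref{sec:lower} offers only boundedly many choices, so it does not exclude this.
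\item[$\bullet$] Is \textsc{Pathwidth} fixed-parameter tractable when parameterized by the feedback vertex number? It is solvable in polynomial time for each fixed value of this parameter~\cite{BK96}, and Theorem~\ref{thm:lower} does not decide the question.
\item[$\bullet$] Can Lemmas~\ref{lem:replace} and~\ref{lem:advance} help to obtain uniform kernels for vertex deletion to constant pathwidth~\cite{GGHS26}? A solution to that problem may cut the rails of a strip, and our proofs do not cover this situation.
\end{itemize}

\end{document}
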